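\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Com}{\mathsf{C}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of coming down from infinity]{A short proof that the
dynamic $\Phi^4_3$ model comes down from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
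We give a short proof of the theorem of Mourrat and Weber that the
paracontrolled system for the dynamic $\Phi^4_3$ model on the torus has a
unique global solution, with a bound that is polynomial in the noise and
independent of the initial datum. We regard all the singular terms as a
forcing in the cubic heat equation. As long as this forcing has size at most
$1$, in a norm fixed in advance, the maximum principle bounds the solution.
The product estimates of the local theory then show that the forcing has size
at most $\frac12$, and we conclude by continuity in time.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the a priori bound of Mourrat and Weber \cite{MW} for the
dynamic $\Phi^4_3$ model, that is, for the renormalised version of
\begin{equation}\label{e:X}
\partial_t X=\Delta X-X^3+mX+\xi \quad\text{on }\R_+\times\T,
\qquad X(0)=X_0 .
\end{equation}
Here $\T$ is the cube $[-1,1]^3$ with periodic boundary conditions, $\xi$ is a
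space-time white noise, and $m\in\R$. Their theorem is deterministic. It
bounds $\sqrt t\,X(t)$ for $t\le1$, in a Besov norm and uniformly over $X_0$,
by a polynomial in the norms of six explicit functionals of $\xi$. We reprove
it in full, including existence and uniqueness, and in slightly stronger
norms. Our tools are the maximum principle for the heat equation and the
standard inequalities listed in Appendix~\ref{s:app}.

\smallskip

Solutions of \eqref{e:X} for short times were constructed by Hairer \cite{H},
and by Catellier and Chouk \cite{CC} using the paracontrolled calculus of
\cite{GIP}. The global bound of \cite{MW} rests on $L^p$ energy inequalities,
coupled with higher regularity estimates and an induction over a sequence of
times. Several other proofs have been found since. Gubinelli and Hofmanov\'a
\cite{GH} split the stochastic terms at a frequency adapted to the solution,
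apply the maximum principle to a regular component, and close a system of
weighted estimates by interpolation. Jagannath and Perkowski \cite{JP} shorten
this argument by a multiplicative change of unknown. Their bound depends on
the initial datum; uniform bounds in their formulation are proved in
\cite{BDFT,B}. Moinat and Weber \cite{MoW} mollify the equation at a scale
determined by the solution, control the errors by reconstruction and local
Schauder estimates, and iterate over shrinking cylinders; see also \cite{CMW}.
Chevyrev and Gubinelli \cite{CG} rescale the equation around a point where the
desired bound is worst, and there compare the solution with that of the
noiseless boundary value problem, by means of localised estimates from
regularity structures.

\smallskip

The works closest to ours are \cite{MoW} and \cite{CG}. We take from them the
principle that the noise is small in the scaling which preserves the cubic
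heat equation. Our observation is that on the torus, this principle can be
applied at a scale that does not depend on the solution, through a continuity
argument on the size of the \emph{forcing}. There is then no mollification or
frequency threshold to tune, no stability estimate, no absorption of higher
norms, and no iteration over scales. The singular terms are estimated only
once, and the same estimate serves for the local and the global theory. On the
other hand, \cite{GH,MoW,CMW,CG} also give bounds on the whole space or local
in space, which we do not address.

\subsection{The paracontrolled system}

We recall the setting of \cite{MW}. For $\alpha\ne0$, let $\|\cdot\|_\alpha$
be the norm of the Besov space $B^\alpha_{\infty,\infty}(\T)$, and
\emph{let $\|\cdot\|_0$ be the supremum norm}. As in \cite{MW}, we work in the
completion $\CC^\alpha$ of the smooth functions for this norm. We write
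$\phi\psi=\phi\prec\psi+\phi\circ\psi+\phi\succ\psi$ for Bony's decomposition,
and
\[
\Com(\phi,\psi,\chi):=(\phi\prec\psi)\circ\chi-\phi\,(\psi\circ\chi),
\qquad
I\phi(t):=\int_0^t e^{(t-r)\Delta}\phi(r)\dd r .
\]
Throughout, we fix
\[
0<\eps\le\tfrac1{100},\qquad \sigma:=\tfrac12+2\eps .
\]
Unless stated otherwise, the constants implicit in $\ls$ depend only on $\eps$
and $m$.

\smallskip

The noise enters through six \emph{diagrams} $\tau$, with the following
regularities.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccccc}
\toprule
\tau & Z & V & Y & R_{31} & R_{32} & R_{22}\\
\midrule
\alpha_\tau & -\frac12-\eps & -1-\eps & \frac12-\eps & -\eps
& -\frac12-\eps & -\eps\\
\bottomrule
\end{array}
\]
In the application, $Z$ solves the linear stochastic heat equation, $V$ is its
Wick square, $(\partial_t-\Delta)Y$ is its Wick cube, and $R_{31}$, $R_{32}$,
$R_{22}$ are the renormalised versions of $Y\circ Z$, $Y\circ V$,
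$(IV)\circ V$. For us they are arbitrary paths
$\tau\in C([0,1],\CC^{\alpha_\tau})$ such that, for some $K\ge1$ and all
$s,t\in[0,1]$,
\begin{equation}\label{e:K}
\|\tau(t)\|_{\alpha_\tau}\le K,\qquad
\|Y(t)-Y(s)\|_{\frac14-\eps}\le K|t-s|^{\frac18}.
\end{equation}
They determine the coefficients
\begin{align*}
a_0&:=m(Z-Y)+Y^3-9YR_{22}+3R_{32}\\
&\qquad-3\big[Z\prec Y^2+Z\succ Y^2+Z\circ(Y\circ Y)+2YR_{31}
+2\,\Com(Y,Y,Z)\big],\\
a_1&:=m+6\big[Y\prec Z+Y\succ Z+R_{31}\big]-3Y^2+9R_{22},\\
a_2&:=3(Y-Z),
\end{align*}
and the commutator
\[
\Gamma\phi:=I(\phi\prec V)-\phi\prec IV .
\]
By \eqref{a:para}--\eqref{a:heat}, the paths $a_i$ and $IV$ are continuous in
$\CC^{-\frac12-\eps}$ and $\CC^{1-2\eps}$ respectively, with
\begin{equation}\label{e:a}
\|a_i(t)\|_{-\frac12-\eps}\ls K^{3-i},\qquad \|IV(t)\|_{1-2\eps}\ls K .
\end{equation}

The solution of \eqref{e:X} is sought in the form $X=Z-Y+u$, with $u:=v+w$.
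Given a parameter $c\ge0$, the system for $(v,w)$ is
\begin{equation}\label{e:sys}
\left\{
\begin{aligned}
(\partial_t-\Delta)v&=f-cv, & v(0)&=0,\\
(\partial_t-\Delta)w&=-u^3+g+h+cv,\qquad & w(0)&=w_0,
\end{aligned}
\right.
\end{equation}
where
\begin{align*}
f&:=-3(u-Y)\prec V,\\
g&:=9\,\Gamma(u-Y)\circ V+9\,\Com(u-Y,IV,V)-3w\circ V-3(u-Y)\succ V\\
&\qquad+a_0+a_1u+u^2\prec a_2,\\
h&:=u^2\circ a_2+u^2\succ a_2 .
\end{align*}
In the notation of \cite{MW}, we have $F=f$, $G=-u^3+g+h$ and
$\mathsf{com}_1=-3\Gamma(u-Y)$. We have only distributed the term $a_2u^2$
between $g$ and $h$. Solutions are understood in the mild sense. Taking
Fourier coefficients shows that the first equation, $v=I(f-cv)$, is equivalent
to
\begin{equation}\label{e:v}
v(t)=\int_0^te^{(t-r)(\Delta-c)}f(r)\dd r .
\end{equation}

\subsection{Main result}

For $T\in(0,1]$, let $\XX_T$ be the Banach space of pairs $U=(v,w)$ which are
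continuous from $[0,T]$ to $\CC^{-\frac35}\times\CC^{-\frac35}$ and from
$(0,T]$ to $\CC^{\sigma}\times\CC^{1+2\eps}$, and for which
\begin{multline*}
\|U\|_{\XX_T}:=\sup_{0<s<t\le T}\max\Big\{\|U(t)\|_{-\frac35},\
t^{\frac35}\|v(t)\|_\sigma,\\
t^{\frac{17}{20}}\|w(t)\|_{1+2\eps},\
s^{\frac12}\frac{\|U(t)-U(s)\|_0}{(t-s)^{1/8}}\Big\}
\end{multline*}
is finite. The solution space of \cite{MW} is $\XX_1$.

\begin{thm}[global existence and a priori bound]\label{t:main}
Assume \eqref{e:K} and let $c\ge0$. For every $w_0\in\CC^{-\frac35}$, the
system \eqref{e:sys} has exactly one solution $(v,w)\in\XX_1$. For every
$t\in(0,1]$, it satisfies
\begin{align}
\|v(t)+w(t)\|_0&\le C\,\big(t^{-\frac12}+K^9+c\big),\label{e:main1}\\
\sqrt t\,\|w(t)\|_0+\|v(t)\|_{-\eps}&\le CK^2(K^9+c),\label{e:main2}
\end{align}
where $C$ depends only on $\eps$ and $m$.
\end{thm}

Theorem~1.1 of \cite{MW} states existence and uniqueness in $\XX_1$ for
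$c=c_0K^{30p}$, with $p\ge24$ and a suitable $c_0$, together with the bounds
\[
\|w(t)\|_{L^{3p-2}}\le CK^\kappa t^{-\frac12},\qquad
\|v(t)\|_{B^{-3\eps}_{2p,\infty}}\le CK^\kappa .
\]
Since $\T$ has finite volume, these follow from \eqref{e:main2}, for any
choice of $c_0$, with $\kappa=30p+2$. For the application to \eqref{e:X} one
can simply take $c=0$, which gives
$\sqrt t\,\|X(t)\|_{-\frac12-\eps}\ls K^9$ for every initial datum. We refer
to \cite{CC,MWX} for the construction and the moments of the diagrams, and to
\cite[Section~1.3]{MW} for the probabilistic consequences of the bound.

\subsection{Idea of the proof and organisation of the paper}

The sum of the two equations in \eqref{e:sys} is
\begin{equation}\label{e:u}
(\partial_t-\Delta)u=-u^3+f+g+h .
\end{equation}
At length scale $\ell$, the natural size of $u$ is $\ell^{-1}$, and a forcing
of regularity $\alpha$ can compete with the cubic term when its norm reaches
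$\ell^{-3-\alpha}$. We use the scale $\ell(t)=\sqrt t\wedge\lambda$, where
$\lambda$ is a small constant, and measure $f$, $g$ and $h$ at this scale by a
single number $Q(t)$. The proof consists of the two implications
\[
Q\le1\quad\Longrightarrow\quad
u\text{ and }w\text{ have their natural size}
\quad\Longrightarrow\quad Q\ls K^3\lambda^{\frac13}.
\]
The first one is a fact about the classical cubic heat equation, and the
diagrams play no part in it. The second one is read off from the product
estimates. For small $\lambda$, the two together prevent $Q$ from ever
reaching $1$. The initial datum enters only through the qualitative statement
that $Q(t)\to0$ as $t\to0$.

\smallskip

Section~\ref{s:loc} contains the product estimates and the local theory. It
follows the lines of \cite{CC} and \cite[Section~2]{MW}, and we include the
proofs. The first implication is proved in Section~\ref{s:apriori}. There we
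subtract the linear response to the forcing and compare with an ODE, which is
a classical device for stochastic reaction-diffusion equations; see for
instance \cite{Ce}. Time weights vanishing at $0$, and the separation of
$a_2u^2$ into a paraproduct and a bounded remainder, were used for this
problem in \cite{GH}. Section~\ref{s:conc} contains the second implication and
the continuity argument.

\section{Local existence and uniqueness}\label{s:loc}

In this section we solve \eqref{e:sys} for short times and give a criterion
for extending the solution. We write the system as
\[
U=(0,e^{\cdot\Delta}w_0)+I\NN(U),\qquad
\NN(U):=(f-cv,\ -u^3+g+h+cv),
\]
and note that $\NN(U)(t)$ depends only on the restriction of $U$ to $[0,t]$.
For a piecewise continuous path
$\Phi=(\phi_1,\phi_2)\colon(0,T]\to\CC^{-1-\eps}\times\CC^{-\sigma}$, we set
\[
|\Phi|_T:=\sup_{0<t\le T}\Big(t^{\frac13}\|\phi_1(t)\|_{-1-\eps}
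+t^{\frac{99}{100}}\|\phi_2(t)\|_{-\sigma}\Big).
\]

\begin{thm}\label{t:loc}
Fix the diagrams, $c$ and $w_0$ as in Theorem~\ref{t:main}.

\noindent\emph{(1)} For each $T\in(0,1]$, the system \eqref{e:sys} has at most
one solution in $\XX_T$.

\noindent\emph{(2)} For each $M<\infty$, there is $\delta>0$ such that a
solution exists in $\XX_\delta$, and such that, for any $T_0<1$, a solution
$U\in\XX_{T_0}$ with $|\NN(U)|_{T_0}\le M$ extends to a solution in
$\XX_{(T_0+\delta)\wedge1}$.
\end{thm}

We begin with a variant of the usual bound on the commutator $\Gamma$. Let
\[
[\phi]_t:=\|\phi(t)\|_{\frac14}+\sup_{0<s<t}\Big(\frac st\Big)^{\frac12}\,
\frac{\|\phi(t)-\phi(s)\|_0}{(t-s)^{1/8}} .
\]

\begin{lem}\label{l:com}
For $t\in(0,1]$ and $\phi\in C((0,t],\CC^{\frac14})$, we have
$\|\Gamma\phi(t)\|_{1+3\eps}\ls K[\phi]_t$.
\end{lem}

\begin{proof}
We have $\Gamma\phi(t)=\int_0^tE_s\dd s$, where, with $r:=t-s$,
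\[
E_s:=e^{r\Delta}\big(\phi(s)\prec V(s)\big)-\phi(t)\prec e^{r\Delta}V(s).
\]
Let $A:=(t/s)^{1/2}[\phi]_t$. Then
\begin{equation}\label{e:incr}
\|\phi(s)\|_0+\|\phi(t)\|_0\ls A,\qquad
|\phi(s,x-y)-\phi(t,x)|\ls A\big(r^{\frac18}+|y|^{\frac14}\big).
\end{equation}
Estimating the two terms of $E_s$ separately by \eqref{a:para} and
\eqref{a:heat} gives
\[
\|E_s\|_{3+7\eps}\ls KA\,r^{-2-4\eps}.
\]
On the other hand, if $p_r$ is the heat kernel on $\R^3$, then
\[
E_s(x)=\sum_k\int_{\R^3}p_r(y)\big[S_{k-1}\phi(s,x-y)-S_{k-1}\phi(t,x)\big]\,
\delta_kV(s,x-y)\dd y .
\]
The convolution kernels of the $S_k$ are bounded in $L^1$, so \eqref{e:incr}
also holds for $S_{k-1}\phi$. The $k$-th term is therefore
$\ls KA\,r^{1/8}2^{k(1+\eps)}$. Its spectrum lies in $2^k$ times a fixed
annulus, so \eqref{a:annulus} gives
\[
\|E_s\|_{-1-\eps}\ls KA\,r^{\frac18}.
\]
Interpolating halfway between the two bounds, we get
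\[
\|E_s\|_{1+3\eps}\ls K[\phi]_t\,(t/s)^{\frac12}(t-s)^{-\frac{15}{16}-2\eps},
\]
and it remains to integrate over $s\in(0,t)$.
\end{proof}

The next proposition is all that the later sections need to know about the
singular terms.

\begin{prop}[bounds on the forcing]\label{p:fgh}
Let $(v,w)\in\XX_T$. Then $f$, $g$, $h$ are continuous on $(0,T]$ with values
in $\CC^{-1-\eps}$, $\CC^{-\sigma}$, $\CC^0$ respectively. At each time
$t\in(0,T]$,
\begin{align*}
\|f\|_{-1-\eps}&\ls K^2\big(1+\|u\|_0\big),\\
\|g\|_{-\sigma}&\ls K^3\big(1+\|u\|_0^2+\|u\|_\sigma+[u]_t
+\|w\|_{1+2\eps}\big),\\
\|h\|_0&\ls K\|u\|_0\|u\|_\sigma .
\end{align*}
\end{prop}

\begin{proof}
By \eqref{e:K}, we have $[Y]_t\ls K$. We use \eqref{e:a},
\eqref{a:para}--\eqref{a:com} and Lemma~\ref{l:com}. They give
$\|f\|_{-1-\eps}\ls K\|u-Y\|_0$ and
$\|h\|_\eps\ls K\|u^2\|_\sigma\ls K\|u\|_0\|u\|_\sigma$. For the terms of $g$,
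they give
\begin{align*}
\|\Gamma(u-Y)\circ V\|_\eps&\ls K\|\Gamma(u-Y)\|_{1+2\eps}\ls K^2([u]_t+K),\\
\|\Com(u-Y,IV,V)\|_{\frac14-3\eps}&\ls K^2(\|u\|_{\frac14}+K),\\
\|w\circ V\|_\eps&\ls K\|w\|_{1+2\eps},\\
\|(u-Y)\succ V\|_{-\sigma}&\ls K(\|u\|_{\frac12-\eps}+K),\\
\|a_0+a_1u+u^2\prec a_2\|_{-\frac12-\eps}
&\ls K^3+K^2\|u\|_\sigma+K\|u\|_0^2 .
\end{align*}
The path $\Gamma(u-Y)$ is continuous in $\CC^0$, since both terms in its
definition are. It is locally bounded on $(0,T]$ for $\|\cdot\|_{1+3\eps}$,
hence continuous in $\CC^{1+2\eps}$ by \eqref{a:interp}. Each term of $f$, $g$
and $h$ is thus a bounded multilinear function of continuous paths.
\end{proof}

\begin{lem}\label{l:loc}
\emph{(1)} On each ball of $\XX_T$, the map $\NN$ is bounded and Lipschitz for
the norm $|\cdot|_T$, and
\begin{equation}\label{e:near0}
\|f(t)\|_{-1-\eps}\le C't^{-\frac13},\qquad
\|g(t)\|_{-\sigma}+\|h(t)\|_0\le C't^{-\frac{99}{100}} .
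\end{equation}
The constants depend on $K$, $c$ and the radius, but not on $T$.

\noindent\emph{(2)} We have
$\|(0,e^{\cdot\Delta}w_0)\|_{\XX_1}\ls\|w_0\|_{-\frac35}$. If
$|\Phi|_T<\infty$ and $\Phi$ vanishes outside an interval $J$ of length
$\delta$, then $I\Phi\in\XX_T$ and
$\|I\Phi\|_{\XX_T}\ls\delta^{\frac1{200}}|\Phi|_T$.
\end{lem}

\begin{proof}
(1) Suppose that $\|U\|_{\XX_T}\le1$. By \eqref{a:interp},
\[
\|v(t)\|_0\ls t^{-\frac35\cdot\frac6{11}},\qquad
\|w(t)\|_0\ls t^{-\frac{17}{20}\cdot\frac38},\qquad
\|w(t)\|_\sigma\ls t^{-\frac{17}{20}\cdot\frac7{10}} .
\]
Hence, for every $U\in\XX_T$,
\[
\|v(t)\|_0+\|u(t)\|_0\ls t^{-\frac{33}{100}}\|U\|_{\XX_T},\qquad
\|u(t)\|_\sigma+[u]_t\ls t^{-\frac35}\|U\|_{\XX_T}.
\]
With Proposition~\ref{p:fgh}, this gives \eqref{e:near0} and the boundedness
of $\NN$. Every term of $\NN$ is either affine in $U$, or linear in $u^2$ or
in $u^3$. The same estimates therefore give the Lipschitz bound, once we
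factor $u-u'$ out of $u^2-u'^2$ and $u^3-u'^3$ and use \eqref{a:prod}.

\smallskip

(2) The first claim follows from \eqref{a:heat} and \eqref{a:D2}, since
$\frac45+\eps\le\frac{17}{20}$ and $\frac{17}{40}\le\frac12$. (Continuity at
$t=0$ holds because smooth functions are dense in $\CC^{-\frac35}$.) For the
second, assume that $|\Phi|_T=1$. Let $(\phi,\alpha,b)$ be either
$(\phi_1,-1-\eps,\frac13)$ or $(\phi_2,-\sigma,\frac{99}{100})$. If
$a:=\frac12(\gamma-\alpha)_+\le\frac{99}{100}$, then \eqref{a:heat} and
H\"older's inequality give
\[
\|I\phi(t)\|_\gamma\ls\int_{J\cap(0,t)}(t-r)^{-a}r^{-b}\dd r
\ls\delta^{\frac1{200}}\,t^{\frac{199}{200}-a-b}.
\]
The exponent of $t$ has the following lower bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccc}
\toprule
\gamma&-\frac35&\frac14&\sigma&1+2\eps\\
\midrule
\phi_1&0.45&0.03&-0.11&\\
\phi_2&0.005&-0.38&&-0.77\\
\text{required}&>0&-0.5&-0.6&-0.85\\
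\bottomrule
\end{array}
\]
The column $\gamma=\frac14$ controls the time increments, by \eqref{a:D2}. The
other columns control the remaining parts of the norm, and the first one gives
continuity at $t=0$. Continuity at $t>0$ follows by cutting off the integrable
singularity at $r=t$ and using dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loc}]
We start with (2), and obtain the first assertion as the case $T_0=0$. Let
\[
\overline U:=(0,e^{\cdot\Delta}w_0)+I\big(\mathbf 1_{(0,T_0]}\NN(U)\big).
\]
This path agrees with $U$ on $[0,T_0]$, and
$\|\overline U\|_{\XX_1}\ls\|w_0\|_{-\frac35}+M$. Let $T:=(T_0+\delta)\wedge1$,
and consider the closed set of those $W\in\XX_T$ which agree with
$\overline U$ on $[0,T_0]$ and satisfy $\|W-\overline U\|_{\XX_T}\le1$. An
element of this set solves \eqref{e:sys} if and only if it is a fixed point of
\[
W\mapsto\overline U+I\big(\mathbf 1_{(T_0,T]}\NN(W)\big).
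\]
By Lemma~\ref{l:loc}, this map is a contraction of the set into itself for
$\delta$ small enough, independently of $T_0$.

For (1), let $U$ and $U'$ be two solutions in $\XX_T$ which agree on
$[0,T_0]$, and let $T':=(T_0+\delta)\wedge T$. The same lemma gives
$\|U-U'\|_{\XX_{T'}}\le C'\delta^{1/200}\|U-U'\|_{\XX_{T'}}$, with $C'$
independent of $T_0$ and $\delta$. For $\delta$ small, the solutions thus agree
on $[0,T']$. Starting from $T_0=0$, we reach $T$ in finitely many steps.
\end{proof}

\section{A priori estimate for a forcing of unit size}\label{s:apriori}

We now use the sign of the cubic term. The definitions of $f$, $g$ and $h$ are
irrelevant in this section; only their size matters. Given $\lambda\in(0,1]$,
we define
\[
\ell(t):=\sqrt t\wedge\lambda
\]
and
\[
Q(t):=\ell(t)^{\frac32}\|f(t)\|_{-1-\eps}
+\ell(t)^{3-\sigma}\|g(t)\|_{-\sigma}+\ell(t)^3\|h(t)\|_0 .
\]
Scaling would suggest the weight $\ell^{2-\eps}$ for $f$. We can afford the
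larger weight $\ell^{3/2}$, and it will make the bound on $v$ immediate.

\begin{thm}\label{t:apriori}
Let $(v,w)\in\XX_T$ solve \eqref{e:sys}. Assume that $c\lambda\le1$ and that
$Q\le1$ on $(0,T]$. Then for every $t\in(0,T]$, with $\ell=\ell(t)$,
\[
\|u(t)\|_0\ls\ell^{-1},\quad \|u(t)\|_\sigma\ls\ell^{-1-\sigma},\quad
[u]_t\ls\ell^{-\frac54},\quad \|w(t)\|_{1+2\eps}\ls\ell^{-2-2\eps}.
\]
The implicit constants depend only on $\eps$. In particular, they do not
depend on $w_0$, $K$, $c$, $\lambda$ or $T$.
\end{thm}

We work under these assumptions for the rest of the section, and $\ell$
without an argument means $\ell(t)$. Note that
\begin{equation}\label{e:ell}
(s/t)^{\frac12}\,\ell\le\ell(s)\le\ell\qquad(0<s\le t).
\end{equation}
In particular, $\ell(\cdot)$ is comparable to $\ell$ on the interval
\[
J_t:=\big[t-\tfrac12\ell^2,\ t\big]\subseteq\big[\tfrac t2,\ t\big].
\]
We call a path $\phi$ \emph{$\alpha$-admissible} if
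$\|\phi(r)\|_\alpha\ls\ell(r)^{-3-\alpha}$ for $r\in(0,T]$. For such a path,
and for $[s,s']\subseteq J_t$ and $\alpha\le\gamma<\alpha+2$, we have
\begin{equation}\label{e:adm}
\int_s^{s'}(s'-r)^{\frac{\alpha-\gamma}2}\|\phi(r)\|_\alpha\dd r
\ls\ell^{2+\alpha-\gamma}\,\ell^{-3-\alpha}=\ell^{-1-\gamma}.
\end{equation}
Since $Q\le1$, the paths $f$, $g$ and $h$ are admissible with
$\alpha=-1-\eps$, $-\sigma$ and $0$ respectively.

\begin{lem}\label{l:max}
For every $t\in(0,T]$, we have $\|u(t)\|_0\ls\ell^{-1}$.
\end{lem}

\begin{proof}
Let $s:=t-\frac12\ell^2$. For $r\in(s,t]$, set
\[
z(r):=\int_s^re^{(r-r')\Delta}(f+g+h)(r')\dd r',\qquad
\eta(r):=\big(2(r-s)\big)^{-\frac12}.
\]
Then $\eta'=-\eta^3$, and $B:=\sup_{(s,t]}\|z\|_0\ls\ell^{-1}$ by
\eqref{a:heat} and \eqref{e:adm}. By \eqref{e:u}, the bounded function $u-z$
solves the heat equation on $(s,t]\times\T$ with source $-u^3$. This source is
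H\"older continuous on $[s,t]\times\T$, so the solution is classical.

The function $u-z-\eta$ tends uniformly to $-\infty$ as $r\downarrow s$, and
hence has a maximum on $(s,t]\times\T$. At a maximum point,
\[
0\le(\partial_r-\Delta)(u-z-\eta)=\eta^3-u^3 .
\]
Thus $u\le\eta$ at this point, and the maximum is at most $B$. It follows that
\[
u(t)\le\eta(t)+2B=\ell^{-1}+2B .
\]
The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:apriori}]
By Lemma~\ref{l:max}, the path $u^3$ is $0$-admissible. From here on we only
need the estimates \eqref{a:D1} and \eqref{a:D2} for the linear heat equation.

\smallskip

\emph{Step 1: bounds on $u$.} We apply \eqref{a:D1} to \eqref{e:u} on $J_t$,
with $\beta=0$. Together with Lemma~\ref{l:max} and \eqref{e:adm}, this gives
\[
\|u(t)\|_\gamma\ls\ell^{-1-\gamma}\qquad\text{for }\gamma\in\{\tfrac14,\sigma\}.
\]
If $s\in J_t$, then \eqref{a:D2} and \eqref{e:adm} now give
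$\|u(t)-u(s)\|_0\ls(t-s)^{1/8}\ell^{-5/4}$. If $0<s<t-\frac12\ell^2$, then
Lemma~\ref{l:max} and \eqref{e:ell} give
\[
\|u(t)-u(s)\|_0\ls(t/s)^{\frac12}\ell^{-1}
\ls(t/s)^{\frac12}(t-s)^{\frac18}\ell^{-\frac54}.
\]
Hence $[u]_t\ls\ell^{-5/4}$.

\smallskip

\emph{Step 2: bound on $w$.} By \eqref{e:v}, \eqref{a:heat} and \eqref{e:ell},
\begin{equation}\label{e:vsigma}
\|v(t)\|_\sigma\ls\ell^{-\frac32}\int_0^t(t-r)^{-\frac34-\frac{3\eps}2}
(t/r)^{\frac34}\dd r\ls\ell^{-\frac32}.
\end{equation}
Therefore $w=u-v$ satisfies $\|w(t)\|_\sigma\ls\ell^{-1-\sigma}$. Moreover,
$cv$ is $0$-admissible, because $c\le\lambda^{-1}\le\ell^{-1}$. Each term on
the right-hand side of the equation for $w$ is thus $\alpha$-admissible with
$\alpha\in\{-\sigma,0\}$. We apply \eqref{a:D1} to this equation on $J_t$,
with $\beta=\sigma$ and $\gamma=1+2\eps<2-\sigma$. By \eqref{e:adm}, we obtain
\[
\|w(t)\|_\gamma\ls\ell^{\sigma-\gamma}\ell^{-1-\sigma}+\ell^{-1-\gamma}
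\ls\ell^{-2-2\eps}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{s:conc}

It remains to show that the assumption $Q\le1$ always holds when $\lambda$ is
small.

\begin{prop}\label{p:boot}
There is a constant $C_1\ge1$, depending only on $\eps$ and $m$, such that if
\begin{equation}\label{e:lambda}
\lambda^{-1}=(2C_1K^3)^3+c,
\end{equation}
then every solution of \eqref{e:sys} in $\XX_T$, for any $T\in(0,1]$,
satisfies $Q<1$ on $(0,T]$.
\end{prop}

\begin{proof}
Let $\lambda\in(0,1]$ be such that $c\lambda\le1$. The function $Q$ is
continuous on $(0,T]$ by Proposition~\ref{p:fgh}, and it tends to $0$ at time
$0$ by \eqref{e:near0}. Suppose that it reaches the value $1$, and let $t>0$ be
the first time at which it does. Theorem~\ref{t:apriori} applies on $(0,t]$.
Inserting its conclusion into Proposition~\ref{p:fgh}, we get, with
$\ell=\ell(t)$,
\[
\|f(t)\|_{-1-\eps}\ls K^2\ell^{-1},\qquad
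\|g(t)\|_{-\sigma}\ls K^3\ell^{-2-2\eps},\qquad
\|h(t)\|_0\ls K\ell^{-2-\sigma}.
\]
Consequently,
\[
Q(t)\ls K^3\big(\ell^{\frac12}+\ell^{\frac12-4\eps}+\ell^{\frac12-2\eps}\big).
\]
Since $\ell\le\lambda\le1$, we have $Q(t)\le C_1K^3\lambda^{1/3}$ for some
$C_1=C_1(\eps,m)\ge1$. With the choice \eqref{e:lambda}, this gives
$Q(t)\le\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We fix $\lambda$ by \eqref{e:lambda}, so that the estimates of
Section~\ref{s:apriori} hold for every solution.

\smallskip

\emph{Step 1: existence and uniqueness.} Theorem~\ref{t:loc} gives uniqueness,
and a solution on some interval $[0,T_1]$. Let $U\in\XX_T$ be any solution
with $T\ge T_1$. On $[0,T_1]$, it coincides with the one just found. On
$[T_1,T]$, the terms $f$, $g$, $h$, $u^3$ and $cv$ are bounded independently
of $T$, by Proposition~\ref{p:boot}, Lemma~\ref{l:max} and \eqref{e:vsigma}.
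Hence $|\NN(U)|_T\le M$ for some $M$ independent of $T$. By
Theorem~\ref{t:loc}, we can extend the solution in steps of a fixed length
until we reach time $1$.

\smallskip

\emph{Step 2: the bounds.} Lemma~\ref{l:max} gives \eqref{e:main1}. Since
$\ell(r)\ge\lambda\sqrt r$, Lemma~\ref{l:max} and Proposition~\ref{p:fgh} also
give $\|f(r)\|_{-1-\eps}\ls K^2\lambda^{-1}r^{-1/2}$. For
$\gamma\in\{-\eps,0\}$, we deduce from \eqref{e:v} that
\[
\|v(t)\|_\gamma\ls K^2\lambda^{-1}\int_0^t(t-r)^{-\frac{1+\eps+\gamma}2}\,
r^{-\frac12}\dd r\ls K^2\lambda^{-1}\,t^{-\frac{\eps+\gamma}2}.
\]
As $w=u-v$ and $\lambda^{-1}\ls K^9+c$, this proves \eqref{e:main2}.
\end{proof}

\begin{rem}
Following \cite{MW}, we have defined $\Gamma$ with the undamped heat kernel
even when $c>0$. One may prefer to replace $-3\Gamma(u-Y)$ by
$v+3(u-Y)\prec IV$, which is the same when $c=0$. This adds to $g$ the linear
term $3c\,(Iv)\circ V$, whose supremum norm is
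$\ls cK\int_0^t(t-r)^{-1/4}\|v(r)\|_\sigma\dd r$. In the proof of
Proposition~\ref{p:boot}, this is $\ls cK\ell^{-3/2}$ by \eqref{e:vsigma}. The
argument then applies with $K^3$ replaced by $(1+c)K^3$ in \eqref{e:lambda},
and the bounds remain polynomial in $K$ and $c$.
\end{rem}

\appendix

\section{Besov spaces, paraproducts and the heat flow}\label{s:app}

We state here the standard inequalities used above. Let $(\delta_k)_{k\ge-1}$
be the Littlewood--Paley projections, and let $S_k:=\sum_{j<k}\delta_j$. For
$\alpha\ne0$, we have
$\|\phi\|_\alpha=\sup_k2^{\alpha k}\|\delta_k\phi\|_0$, and
\[
\phi\prec\psi=\psi\succ\phi=\sum_kS_{k-1}\phi\,\delta_k\psi,\qquad
\phi\circ\psi=\sum_{|j-k|\le1}\delta_j\phi\,\delta_k\psi .
\]

\subsection{Besov spaces}
For $\alpha\in(0,1)$, the norm $\|\cdot\|_\alpha$ is equivalent to the
H\"older norm. For $\alpha<\beta$ and $\theta\in[0,1]$,
\begin{equation}\label{a:interp}
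\|\phi\|_\alpha\ls\|\phi\|_\beta,\qquad
\|\phi\|_{(1-\theta)\alpha+\theta\beta}
\ls\|\phi\|_\alpha^{1-\theta}\|\phi\|_\beta^\theta .
\end{equation}
This includes the cases in which one of the indices is $0$
\cite[Theorem~2.80]{BCD}. If $\alpha\ne0$ and each $\phi_k$ has its spectrum
in $2^k$ times a fixed annulus, then \cite[Lemma~2.69]{BCD}
\begin{equation}\label{a:annulus}
\Big\|\sum_{k\ge0}\phi_k\Big\|_\alpha\ls\sup_k2^{\alpha k}\|\phi_k\|_0 .
\end{equation}

\subsection{Paraproducts}
If $\alpha$, $\beta$ and $\alpha+\beta$ are non-zero, then
\cite[Theorems~2.82 and~2.85]{BCD}
\begin{equation}\label{a:para}
\begin{aligned}
\|\phi\prec\psi\|_\beta&\ls\|\phi\|_0\|\psi\|_\beta,\\
\|\phi\prec\psi\|_{\alpha+\beta}&\ls\|\phi\|_\alpha\|\psi\|_\beta
&&\text{if }\alpha<0,\\
\|\phi\circ\psi\|_{\alpha+\beta}&\ls\|\phi\|_\alpha\|\psi\|_\beta
&&\text{if }\alpha+\beta>0 .
\end{aligned}
\end{equation}
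For $\beta>0$ and $-\beta<\alpha<0$, we have (see also
\cite[Corollary~2.86]{BCD})
\begin{equation}\label{a:prod}
\|\phi\psi\|_\alpha\ls\|\phi\|_\alpha\|\psi\|_\beta,\qquad
\|\phi\psi\|_\beta\ls\|\phi\|_0\|\psi\|_\beta+\|\phi\|_\beta\|\psi\|_0 .
\end{equation}
If $\alpha\in(0,1)$ and $\beta+\gamma<0<\alpha+\beta+\gamma$, then $\Com$
extends from smooth functions to a trilinear map satisfying
\cite[Lemma~2.4]{GIP}
\begin{equation}\label{a:com}
\|\Com(\phi,\psi,\chi)\|_{\alpha+\beta+\gamma}
\ls\|\phi\|_\alpha\|\psi\|_\beta\|\chi\|_\gamma .
\end{equation}

\subsection{Heat flow}
For $\alpha\le\gamma$ and $t\in(0,1]$, we have
(see \cite[Appendix~A]{GIP})
\begin{equation}\label{a:heat}
\|e^{t\Delta}\phi\|_\gamma\ls t^{\frac{\alpha-\gamma}2}\|\phi\|_\alpha,\qquad
\|e^{t\Delta}\phi-\phi\|_0\ls t^{\frac18}\|\phi\|_{\frac14}.
\end{equation}
Let $y(t)=e^{(t-s)\Delta}y(s)+\int_s^te^{(t-r)\Delta}\phi(r)\dd r$, where
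$0<t-s\le1$, and let $\alpha\le0\le\beta\le\gamma$. Applying \eqref{a:heat} to
each term gives
\begin{align}
\|y(t)\|_\gamma&\ls(t-s)^{\frac{\beta-\gamma}2}\|y(s)\|_\beta
+\int_s^t(t-r)^{\frac{\alpha-\gamma}2}\|\phi(r)\|_\alpha\dd r,\label{a:D1}\\
\frac{\|y(t)-y(s)\|_0}{(t-s)^{1/8}}&\ls\|y(s)\|_{\frac14}
+\int_s^t(t-r)^{\frac{\alpha-1/4}2}\|\phi(r)\|_\alpha\dd r.\label{a:D2}
\end{align}
In the second line we also used $t-r\le t-s$. When $\phi$ is a sum of terms of
different regularities, each term contributes its own integral.

\end{document}
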